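\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\parskip \medskipamount
\begin{document}

\title{Strict inequalities for the critical points of linearly reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an Aizenman--Grimmett theorem for the vertex-reinforced jump process on $\Z^d$ and on slabs over $\Z^d$, where $d\ge3$: raising the weights on any relatively dense set of edges strictly lowers the critical point. In particular, the critical weight is strictly decreasing in the dimension and in the thickness of a slab. We then turn to the linearly edge-reinforced random walk, and show that its critical weight is also strictly decreasing in the dimension, and strictly larger than that of the jump process. The proofs rest on a Russo-type formula in which the role of pivotality is played by the electrical current in the mixing environment.
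\end{abstract}

\section{Introduction}

The linearly edge-reinforced random walk (LERRW) of Coppersmith and Diaconis \cite{CD86} and the vertex-reinforced jump process (VRJP), proposed by Werner and first studied by Davis and Volkov \cite{DV02}, are two basic examples of walks that are attracted to their own past. Let $G=(V,E)$ be a connected, locally finite graph. In the LERRW every edge starts with weight $a>0$. The walk picks an incident edge with probability proportional to its current weight, crosses it, and adds $1$ to that weight. The VRJP with weights $W:E\to(0,\infty)$ runs in continuous time, and jumps from $x$ to a neighbour $y$ at rate $W_{xy}(1+\ell_y)$, where $\ell_y$ is the time spent at $y$ so far. We call either process \textit{recurrent} if it almost surely returns to its starting point infinitely often, and \textit{transient} otherwise.

Neither process is Markovian, but both can be written as random walks in a random electrical network. On trees the network is built from independent variables, and this led to explicit thresholds for transience in the work of Pemantle \cite{Pem88} and of Basdevant and Singh \cite{BS12}. On general graphs, Sabot and Tarr\`es \cite{ST15} showed that the LERRW is a VRJP with independent Gamma weights, and that the environment of the VRJP is given by the supersymmetric hyperbolic sigma model of \cite{DSZ10,DS10}. Both processes are recurrent for small weights on graphs of bounded degree \cite{ST15,ACK14}, and transient for large weights on $\Z^d$, $d\ge3$ \cite{ST15,DST15}. Poudevigne \cite{Pou24} then proved that transience is monotone in the weights. There is therefore a single critical point, which we denote by $a_c(G)$ for the LERRW and by $w_c(G)$ for the VRJP with constant weights.

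This paper addresses the question of whether the resulting inequalities between critical points are strict. For percolation, this was answered by Menshikov \cite{Men87} and by Aizenman and Grimmett \cite{AG91} (see also \cite{BBR14}), and their method was later extended to random-cluster models \cite{BGK93} and to covering maps \cite{MS19}. To our knowledge, no such result is available for reinforced walks on lattices.

Throughout, we fix $d\ge3$ and a finite connected graph $S$, and we work on the Cartesian product $G=\Z^d\times S$. Taking $S$ to be a point gives $\Z^d$, and taking it to be a path gives a slab. A set $E_0\subset E$ is \textit{$r$-dense} if every vertex is within graph distance $r$ of an endpoint of an edge of $E_0$. Our first result says that an increase of the weights on $E_0$ pays for a decrease everywhere.

\begin{theorem}\label{thm:main}
For all integers $M,r\ge1$ there exists $c=c(d,S,M,r)\in(0,\frac1{2M}]$ with the following property. Let $W:E\to[1/M,M]$, let $E_0$ be $r$-dense and let $t\in(0,1]$. If the VRJP with weights $W$ is transient, then so is the VRJP with weights
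\[
W+t\one_{E_0}-ct.
\]
\end{theorem}

No periodicity is required of $W$ or $E_0$. To restate this in terms of critical points, let $\lambda_c(W)$ be the infimum of those $\lambda>0$ for which the VRJP with weights $\lambda W$ is transient.

\begin{corollary}\label{cor:vrjp}
\begin{enumerate}[(i)]
\item Let $W\le W'$ take values in $[1/M,M]$, and suppose that $W'-W\ge\varepsilon>0$ on an $r$-dense set. Then $\lambda_c(W')<\lambda_c(W)$.
\item If $S'$ is a proper connected subgraph of $S$, then $w_c(\Z^d\times S)<w_c(\Z^d\times S')$.
\item $w_c(\Z^{d+1})<w_c(\Z^d)$ for every $d\ge3$.
\end{enumerate}
\end{corollary}

The overall scheme of the proof is that of \cite{AG91}: we compare the derivatives of a finite-volume order parameter with respect to neighbouring edges, uniformly in the volume. In percolation these derivatives are pivotal probabilities, which are compared by rerouting an open path. Here we show that the derivative at an edge is a weighted mean square of the electrical current through it. In a deterministic network, neighbouring currents need not be comparable at all, as the Wheatstone bridge shows. The heart of the proof is to show that the local fluctuations of the environment always unbalance the bridge, whatever the environment looks like further away.

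In the second part of the paper we consider the LERRW. Its Gamma weights have mean $a$, so it is natural to compare it with the VRJP with constant weights $a$. The extra disorder turns out to shift the transition.

\begin{theorem}\label{thm:compare}
On $G=\Z^d\times S$, we have $w_c(G)<a_c(G)$.
\end{theorem}

Our derivative formula also shows that the order parameter is monotone in the law of each weight for the Laplace transform order, which is weaker than stochastic domination. This is enough to obtain strict monotonicity in the dimension.

\begin{theorem}\label{thm:errw}
On $G=\Z^d\times S$, we have $a_c(G\times\{0,1\})<a_c(G)$. In particular,
\[
a_c(\Z^{d+1})<a_c(\Z^d)\qquad\text{for every }d\ge3.
\]
\end{theorem}

\begin{remark}
We do not prove the full analogue of Theorem \ref{thm:main} for the LERRW. Our comparison of currents needs the weights to be bounded and bounded away from zero, which Gamma weights are not. In particular, we leave open whether $a_c$ decreases strictly each time a layer is added to a slab.
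\end{remark}

The main notation is collected below.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$\Lambda_n$, $G_n$ & the box $[-n,n]^d\times S$, and this box with wired boundary $\delta$\\
$\psi=e^u$, $Q^W_\rho$ & mixing field rooted at $\rho$, and its law \eqref{eq:Q}\\
$\Phi$, $\Phi_n$, $\Phi_\infty$ & order parameter on a finite graph, on $G_n$, and on $G$\\
$c_{xy}$, $L_c$ & conductances $W_{xy}\psi_x\psi_y$, and their Laplacian\\
$\theta_e$ & current through $e$ in the unit current flow from $o$ to $\delta$\\
$\check W$, $p$, $q$ & weights, source and sink after reduction to a subset $K$\\
$\E$, $\bE$ & expectation over the field, and over random weights\\
\hline
\end{tabular}
\end{center}

\subsection{Organisation}
Section \ref{s:prelim} recalls the random environment and explains how it restricts to a subset of the vertices. We derive the derivative formula in Section \ref{s:deriv}, and compare neighbouring edges in Section \ref{s:local}. Theorem \ref{thm:main} and Corollary \ref{cor:vrjp} are proved in Section \ref{s:vrjp}, and Theorems \ref{thm:compare} and \ref{thm:errw} in Section \ref{s:errw}. One computation is deferred to the Appendix.

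\section{Preliminaries}\label{s:prelim}

\subsection{The mixing field}
Let $\mathcal V$ be a finite set with symmetric weights $W_{xy}\ge0$, $W_{xx}=0$, such that the pairs of positive weight form a connected graph. Parallel edges are always merged by adding their weights, and loops are discarded. Given a root $\rho\in\mathcal V$, write $\psi_x=e^{u_x}$, and on $\{u\in\R^{\mathcal V}:u_\rho=0\}$ set
\begin{equation}\label{eq:Q}
Q^W_\rho(du)=\exp\Big\{-\sum_{\{x,y\}}W_{xy}\big(\cosh(u_x-u_y)-1\big)-\sum_xu_x\Big\}\sqrt{D(W,u)}\prod_{x\ne\rho}\frac{du_x}{\sqrt{2\pi}}.
\end{equation}
Here $D(W,u)=\sum_T\prod_{\{x,y\}\in T}W_{xy}\psi_x\psi_y$, the sum being over spanning trees. This is a probability measure \cite{DSZ10,ST15}.

The density is homogeneous of degree $-1$ in $\psi$. Consequently, \textit{the expectation of a function of $\psi$ that is homogeneous of degree $1$ does not depend on the root.} In particular $\E[\psi_x]=1$. For distinct marked vertices $o,\delta\in\mathcal V$, our order parameter is
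\[
\Phi(W)=\E\big[\sqrt{\psi_o\psi_\delta}\big]\in(0,1],
\]
and we may compute it with any root.

Now return to $G$, and fix a starting point $o\in\{0\}\times S$. Let $G_n$ be obtained by identifying all vertices outside $\Lambda_n=[-n,n]^d\times S$ to a single vertex $\delta$, and let $\Phi_n$ be the order parameter of $G_n$. It depends only on the weights in the set $E_n$ of edges with at least one endpoint in $\Lambda_n$.

By \cite[Theorem 1]{SZ19}, for any positive weights on $G$, the fields on the graphs $G_n$ rooted at $\delta$ can be coupled so as to form a martingale. Its limit is almost surely either positive everywhere or zero everywhere, and the VRJP is recurrent if and only if the limit is almost surely zero. Jensen's inequality and uniform integrability therefore give
\begin{equation}\label{eq:crit}
\Phi_n(W)\downarrow\Phi_\infty(W),\qquad\text{and the VRJP is transient if and only if }\Phi_\infty(W)>0.
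\end{equation}
By \cite[Theorem 1]{ST15}, the LERRW is the jump chain of the VRJP whose weights are independent with law $\Gamma(a)$, the Gamma law of shape $a$ and rate $1$. It is thus transient if and only if $\lim_n\bE[\Phi_n(W)]>0$ for such weights.

\subsection{Reduction to a subset}\label{s:reduce}
On a finite graph, define the potential $\beta$ and the matrix $H$ of Sabot, Tarr\`es and Zeng \cite{STZ17} by
\[
2\beta_x=\sum_yW_{xy}\psi_y/\psi_x,\qquad H=2\,\mathrm{diag}(\beta)-W,
\]
so that $H\psi=0$. We will use the following restriction property.

\begin{lemma}[{\cite[Lemma 5]{SZ19}, see also \cite{LW20}}]\label{lem:restrict}
Let $\rho\in K\subset\mathcal V$ and $U=\mathcal V\setminus K$, and set $\eta_x=\sum_{y\in K}W_{xy}$ for $x\in U$. Under $Q^W_\rho$, the following hold.
\begin{enumerate}[(i)]
\item The block $H_U$ is positive definite, its inverse has non-negative entries, and $\beta_U$ has density
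\[
\one_{\{H_U>0\}}\frac{(2/\pi)^{|U|/2}}{\sqrt{\det H_U}}\exp\Big\{-\tfrac12\ip{1}{H_U1}-\tfrac12\ip{\eta}{H_U^{-1}\eta}+\ip{\eta}{1}\Big\}.
\]
\item Given $\beta_U$, the field $u_K$ has law $Q^{\check W}_\rho$ on $K$, where
\[
\check W_{xy}=W_{xy}+(W_{KU}H_U^{-1}W_{UK})_{xy},\qquad x\ne y\in K.
\]
\end{enumerate}
\end{lemma}

Note that the law of $\beta_U$ does not involve the weights inside $K$. Since $H\psi=0$, we have $\psi_U=H_U^{-1}W_{UK}\psi_K$. Hence
\begin{equation}\label{eq:pq}
\psi_o=\ip{p}{\psi},\qquad\psi_\delta=\ip{q}{\psi},
\end{equation}
for non-zero vectors $p,q\in[0,\infty)^K$ determined by $\beta_U$. Explicitly, $p$ is row $o$ of $H_U^{-1}W_{UK}$ if $o\in U$, and $p=\one_o$ if $o\in K$. The vector $q$ is defined likewise from $\delta$.

We next interpret this electrically; see \cite[Chapters 2 and 3]{LP16} for background. Set $c_{xy}=W_{xy}\psi_x\psi_y$ and $(L_cv)_x=\sum_yc_{xy}(v_x-v_y)$. Let $v$ solve $L_cv=\one_o-\one_\delta$, and let $\theta_{xy}=c_{xy}(v_x-v_y)$ be the unit current flow from $o$ to $\delta$. The orientation of an edge will play no role.

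\begin{lemma}\label{lem:schur}
Let $\check c_{xy}=\check W_{xy}\psi_x\psi_y$. The restriction of $v$ to $K$ satisfies
\[
L_{\check c}v=\iota:=\pi^p-\pi^q,\qquad\text{where}\quad\pi^p_x=\frac{p_x\psi_x}{\ip p\psi},\quad\pi^q_x=\frac{q_x\psi_x}{\ip q\psi}.
\]
\end{lemma}
\begin{proof}
With $\Psi=\mathrm{diag}(\psi)$ we have $L_c=\Psi H\Psi$. The Schur complement of $L_c$ onto $K$ therefore has off-diagonal entries $-\check c_{xy}$. It annihilates constants, so it equals $L_{\check c}$. Eliminating $v_U$ from an equation $L_cv=s$ gives
\[
L_{\check c}v_K=s_K+\Psi_KW_{KU}H_U^{-1}\Psi_U^{-1}s_U.
\]
For $s=\one_o-\one_\delta$, the right-hand side is $\iota$ by \eqref{eq:pq}.
\end{proof}

\section{A derivative formula for the order parameter}\label{s:deriv}

In this section the finite graph is arbitrary. Following Poudevigne \cite{Pou24}, we study the dependence on one weight by eliminating all other vertices. The monotonicity statements below are special cases of his results. What we need in addition is an exact expression for the derivative.

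For $w>0$ and $s\in\R$, set
\[
k_w(s)=\sqrt{\frac w{2\pi}}\,e^{-w(\cosh s-1)},\qquad m_w(s)=\sqrt{\frac2{\pi w}}\int_1^\infty e^{-w((1+\cosh s)t^2-2)}\,\frac{dt}{t^2}.
\]

\begin{claim}\label{cl:kernel}
We have $\int_\R k_w(s)e^{\pm s/2}\,ds=1$ and $\partial_wk_w=\frac14m_w-\partial_s^2m_w$.
\end{claim}
\begin{proof}
See the Appendix.
\end{proof}

For a pair $e=\{i,j\}$, write $\partial_e=\partial/\partial W_e$, and let $w_e$ denote $\check W_{ij}$ for $K=\{i,j\}$. By the proof of Lemma \ref{lem:schur}, $w_e\psi_i\psi_j$ is the effective conductance between $i$ and $j$. Therefore
\begin{equation}\label{eq:we}
W_e\le w_e\le\sum_yW_{iy}\psi_y/\psi_j.
\end{equation}

\begin{prop}\label{prop:deriv}
Let $e=\{i,j\}$, and keep all other weights fixed.
\begin{enumerate}[(i)]
\item There are a constant $A$ and a positive measure $\nu$ on $[0,\infty)$ such that
\[
\Phi=A-\int e^{-zW_e}\,\nu(dz)
\]
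for $W_e>0$, and also for $W_e=0$ if the graph is then still connected. In particular, $\Phi$ is non-decreasing and concave in $W_e$.
\item If $e\ne\{o,\delta\}$, identifying $i$ with $j$ does not decrease $\Phi$.
\item If $W_e>0$, then
\[
\partial_e\Phi=\E\big[\sqrt{\psi_o\psi_\delta}\,\theta_e^2\,\omega_e\big],\qquad-\partial_e^2\Phi\ge\E\Big[\sqrt{\psi_o\psi_\delta}\,\theta_e^2\,\frac{\omega_e}{2w_e}\Big],
\]
where
\[
\omega_e=\frac{w_e}{2W_e^2}\int_1^\infty e^{-w_e(1+\cosh(u_i-u_j))(t^2-1)}\,\frac{dt}{t^2}.
\]
If $W_e\in[1/M,M]$, then $\omega_e\cosh(u_i-u_j)$ lies between two positive constants depending only on $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:restrict} with $K=\{i,j\}$ and root $j$. Then $w_e=W_e+Y$ with $Y\ge0$, and the law of $(Y,p,q)$ does not depend on $W_e$. Given $\beta_U$, the variable $s=u_i$ has density $k_{w_e}(s)e^{-s/2}$. Hence $\Phi=\E[h(W_e+Y)]$, where
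\[
h(w)=\int_\R k_w(s)g(s)\,ds,\qquad g(s)=\sqrt{(p_ie^{s/2}+p_je^{-s/2})(q_ie^{s/2}+q_je^{-s/2})}.
\]

By the Cauchy--Schwarz inequality and Claim \ref{cl:kernel}, $h(w)\le g(0)$. Identifying $i$ with $j$ leaves the law of $\beta_U$ unchanged, so the order parameter of the new graph is $\E[g(0)]$. This proves $(ii)$.

Let $\Delta=p_iq_j-p_jq_i$. Direct differentiation gives $\frac14g-g''=\frac14\Delta^2g^{-3}$. The functions $k_w$, $m_w$ and their derivatives decay doubly exponentially in $s$, so we may differentiate under the integral and integrate by parts. Claim \ref{cl:kernel} then gives
\begin{equation}\label{eq:hprime}
h'(w)=\frac{\Delta^2}4\int_\R\frac{m_w(s)}{g(s)^3}\,ds.
\end{equation}
For each $s$, the function $w\mapsto m_w(s)$ is $w^{-1/2}$ times a mixture of non-increasing exponentials. It is therefore completely monotone, and $-\partial_wm_w\ge m_w/(2w)$. It follows that $h(\infty)-h(w)$ is the Laplace transform of a positive measure, and that $-h''(w)\ge h'(w)/(2w)$. Since $\E[g(0)]\le\frac12\E[\psi_o+\psi_\delta]=1$, averaging over $(Y,p,q)$ proves $(i)$. This representation also justifies differentiating under the expectation.

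For $(iii)$, Lemma \ref{lem:schur} shows that the current from $i$ to $j$ in the reduced network is $\iota_i=\Delta/g(s)^2$. The edge $e$ carries a fraction $W_e/w_e$ of it. Thus \eqref{eq:hprime} reads
\[
h'(w_e)=\int_\R k_{w_e}(s)g(s)\,\theta_e^2\,\frac{w_e^2\,m_{w_e}(s)}{4W_e^2\,k_{w_e}(s)}\,ds,
\]
and the last fraction equals $\omega_e$. Both formulae follow.

Finally, for $x>0$ we have
\[
\frac{e^{-3}}{4(1+x)}\le\int_1^\infty e^{-x(t^2-1)}\frac{dt}{t^2}\le\frac1{2x}.
\]
The lower bound comes from restricting to $t\le1+(1+x)^{-1}$, and the upper bound from $t^2-1\ge2(t-1)$. Since $w_e\ge1/M$, this gives the bounds on $\omega_e$.
\end{proof}

The quantities $\theta_e$, $\omega_e$ and $w_e$ are unchanged when $\psi$ is multiplied by a constant. The formulae in $(iii)$ therefore hold for any root.

\begin{remark}\label{rem:sub}
Part $(i)$ also gives the comparisons with subgraphs that we will need. Suppose that in $G_n$ we delete some of the edges joining different copies of $\Z^d$. Every copy remains attached to $\delta$, and \eqref{eq:Q} with root $\delta$ factorises over the components of the complement of $\delta$. Hence, for either process, transience passes from $\Z^d\times S'$ to $\Z^d\times S$ when $S'\subset S$, and in the same way from $\Z^d\times\{0,1\}$ to $\Z^{d+1}$. Together with the results quoted in the introduction, this shows that all the critical points in this paper lie in $(0,\infty)$.
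\end{remark}

\section{Comparison of neighbouring edges}\label{s:local}

This section is devoted to the following proposition. Here $c$ and $C$ denote positive constants that depend only on $d$, $S$ and $M$, and may change from line to line.

\begin{prop}\label{prop:local}
Let $W:E\to[1/M,M]$, and let $e,f$ be edges incident to a vertex $i\in\Lambda_{n-3}$. Then
\[
\partial_e\Phi_n\le C\,\partial_f\Phi_n\qquad\text{and}\qquad-\partial_e^2\Phi_n\ge c\,\partial_e\Phi_n.
\]
\end{prop}

Write $\bar x$ for the $\Z^d$-coordinate of a vertex $x$, and set
\[
K=\{x:|\bar x-\bar i|_\infty\le3\},\qquad\partial K=\{x:|\bar x-\bar i|_\infty=3\}.
\]
Both sets are connected, and $\delta\notin K$. We root the field at $i$ and condition on $\beta_U$. Only the vertices of $\partial K$ have neighbours outside $K$, so
\begin{equation}\label{eq:outside}
\check W\ge W,\qquad\check W_{xy}=W_{xy}\ \text{ unless }x,y\in\partial K,\qquad q\text{ is supported on }\partial K.
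\end{equation}
Our estimates will be uniform over all $(\check W,p,q)$ satisfying \eqref{eq:outside}. In particular, the weights between vertices of $\partial K$ may be arbitrarily large.

From now on, $u$ ranges over $\{u\in\R^K:u_i=0\}$. We view the voltage $v$, normalised by $v_i=0$, and the currents through the edges at $i$ as functions of $u$, via Lemma \ref{lem:schur}. There are two steps. We first show that the conditional mean square of a current is comparable to its squared supremum on a ball. We then compare these suprema for neighbouring edges.

\subsection{Mean squares and suprema}
To absorb the large weights, we use the Euclidean norm
\[
\|u\|^2=\sum_{\{x,y\}\subset K}\check W_{xy}(u_x-u_y)^2.
\]
Since $K$ is connected by edges of weight at least $1/M$, we have $|u|_\infty\le C\|u\|$. Let $B(u_0)$ be the closed unit ball around $u_0$ for this norm, and let
\[
[F]=\sup_{B(0)}|F|.
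\]

Let $\mu$ be the probability measure proportional to $\sqrt{\ip p\psi\ip q\psi}\,Q^{\check W}_i(du)$, and set
\[
N(u)=\ip p\psi\ip q\psi D(\check W,u).
\]
This is a polynomial in $\psi$ with non-negative coefficients and degree at most $2|K|$. Therefore
\begin{equation}\label{eq:lip}
|\log N(u)-\log N(u')|\le C\|u-u'\|.
\end{equation}
The density of $\mu$ is proportional to $\sqrt{N(u)}\,e^{-\sum_xu_x-\mathcal H(u)}$, where
\[
\tfrac12\|u\|^2\le\mathcal H(u):=\sum_{\{x,y\}}\check W_{xy}\big(\cosh(u_x-u_y)-1\big)\le\tfrac12\|u\|^2\cosh(2|u|_\infty).
\]
Normalise Lebesgue measure so that $B(0)$ has volume $1$. The last two displays then give
\begin{equation}\label{eq:density}
c\,\one_{\{\|u\|\le2\}}\le\frac{d\mu}{du}\le Ce^{-\|u\|^2/4}.
\end{equation}

Let $\mathcal R$ be the space of functions $P(\psi)/N(u)$, where $P$ is a real polynomial of degree at most $2|K|$. By the matrix-tree theorem, the determinant of $L_{\check c}$ with row and column $i$ removed is $D(\check W,u)$. Cramer's rule and Lemma \ref{lem:schur} now show that every $v_x$, $x\in K$, belongs to $\mathcal R$, and so does $\theta_e$ for every edge $e$ at $i$.

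Part $(i)$ of the next lemma is a simple case of the Tur\'an--Nazarov inequality for exponential sums \cite{Naz93}, and we include a proof.

\begin{lemma}\label{lem:norm}
Let $F\in\mathcal R$.
\begin{enumerate}[(i)]
\item For all $u_0,u$ and every direction $\varphi$ with $\|\varphi\|\le1$,
\[
|F(u)|+|\partial_\varphi F(u)|\le Ce^{C\|u-u_0\|}\sup_{B(u_0)}|F|.
\]
\item If $A^{-1}e^{-A\|u\|}\le\omega(u)\le A$, then
\[
c_A[F]^2\le\int F^2\omega\,d\mu\le C_A[F]^2,
\]
where $c_A,C_A>0$ depend only on $A,d,S,M$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Write $F=P/N$, and let $n_0$ be the number of monomials of degree at most $2|K|$. For $\|\varphi\|\le1$, the function $y(t)=P(e^{u_0+t\varphi})$ is a linear combination of $n_0$ exponentials $e^{\lambda t}$ with $|\lambda|\le C$. It therefore solves a monic linear differential equation of order $n_0$, whose coefficients are constant and bounded by $C$. For any solution of such an equation,
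\[
|y(t)|\le Ce^{C|t|}\sum_{k<n_0}|y^{(k)}(0)|\qquad\text{and}\qquad\sum_{k<n_0}|y^{(k)}(0)|\le C\sup_{[-1,1]}|y|.
\]
The first bound is Gr\"onwall's inequality. For the second, normalise the sum to equal $1$. The coefficients and initial data then range over a compact set, on which the supremum is continuous and positive.

Dividing by $N$ and using \eqref{eq:lip}, we obtain
\[
|F(u)|\le Ce^{C\|u-u_0\|}\sup_{B(u_0)}|F|,\qquad|\partial_\varphi F(u_0)|\le C\sup_{B(u_0)}|F|.
\]
To bound the derivative at $u$, use the second inequality at $u$ and then the first.

$(ii)$ The upper bound follows from $(i)$ with $u_0=0$ and from \eqref{eq:density}. For the lower bound, choose $u_*\in B(0)$ with $|F(u_*)|=[F]$. By $(i)$, we have $|F|\ge[F]/2$ on a ball of radius $c\le1$ around $u_*$. Now apply the lower bound in \eqref{eq:density}.
\end{proof}

\subsection{Unbalancing the bridge}
We now show that the voltage drop across an edge cannot be small for all $u$ unless the same is true of its neighbours.

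\begin{lemma}\label{lem:bridge}
Let $j$ and $z$ be neighbours of $i$ at graph distance $2$ from each other. Then $[v_z]\le C[v_j]$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an exact identity.} Fix $u$ and write $L=L_{\check c}$. Define $\zeta,\varphi\in\R^K$ by
\[
L\zeta=\one_i-\one_j,\quad\ip{\pi^q}\zeta=0,\qquad\qquad L\varphi=\one_z-\one_i,\quad\varphi_i=0.
\]
We claim that the derivative of $v_j$ at $u$ in the direction $\varphi$ satisfies
\begin{equation}\label{eq:key}
\zeta_zv_z=-\partial_\varphi v_j-\big(\varphi_j+\ip{\pi^p}\varphi\big)v_j.
\end{equation}

Since $L$ is symmetric and $v_i=0$, we have $-v_j=\ip\iota\zeta=\ip{\pi^p}\zeta$. Differentiating $Lv=\iota$ and pairing with $\zeta$ gives
\begin{equation}\label{eq:diff}
-\partial_\varphi v_j=\ip{\partial_\varphi\iota}\zeta-\ip{(\partial_\varphi L)v}\zeta.
\end{equation}
For the first term, note that $\partial_\varphi\pi^p_x=\pi^p_x(\varphi_x-\ip{\pi^p}\varphi)$, and likewise for $q$. With products of vectors taken coordinatewise, this gives
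\[
\ip{\partial_\varphi\iota}\zeta=\ip\iota{\varphi\zeta}+\ip{\pi^p}\varphi v_j.
\]
For the second term, note that $\partial_\varphi\check c_{xy}=(\varphi_x+\varphi_y)\check c_{xy}$. Writing $\nabla$ for the difference across $\{x,y\}$, we have
\[
(\varphi_x+\varphi_y)\nabla v\,\nabla\zeta=\nabla v\,\nabla(\varphi\zeta)+\nabla\zeta\,\nabla(\varphi v)-\nabla\varphi\,\nabla(v\zeta).
\]
Sum this against $\check c_{xy}$, and use the equations satisfied by $v$, $\zeta$ and $\varphi$. We obtain
\[
\ip{(\partial_\varphi L)v}\zeta=\ip\iota{\varphi\zeta}-\varphi_jv_j-v_z\zeta_z.
\]
Substituting both expressions into \eqref{eq:diff} proves \eqref{eq:key}.

The energy $\ip\varphi{L\varphi}$ is the effective resistance between $z$ and $i$, which is at most $1/c_{iz}$. Hence $\|\varphi\|\le Ce^{C\|u\|}$. Combining \eqref{eq:key} with Lemma \ref{lem:norm}$(i)$, we deduce that for every $u$,
\begin{equation}\label{eq:keybound}
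|\zeta_z(u)\,v_z(u)|\le Ce^{C\|u\|}[v_j].
\end{equation}

\textbf{Step 2: a ball on which $\zeta_z$ is bounded below.} Starting from $j$, move along the first coordinate axis, in a direction that increases the distance to $z$, until reaching $\partial K$. Let $\Gamma$ be the union of this path and $\partial K$. Then $\Gamma$ is connected, contains $j$, and is at distance at least $2$ from $z$. In particular, $i\notin\Gamma$.

Let $u_0=T\one_\Gamma$, with $T\ge1$ to be chosen. Since $u_0$ is constant on $\partial K$, \eqref{eq:outside} gives $\|u_0\|\le CT$. Take $u\in B(u_0)$, so that $|u-u_0|_\infty\le C$. The constants in the next three observations do not depend on $T$.

\begin{itemize}
\item The function $\zeta$ is the voltage of a unit current flow from $i$ to $j$, so each edge carries current at most $1$. The lattice edges inside $\Gamma$ have conductance at least $ce^{2T}$, so $\zeta$ varies by at most $Ce^{-2T}$ on $\Gamma$. As $\pi^q$ is supported on $\Gamma$ and $\ip{\pi^q}\zeta=0$, we get $|\zeta_j|\le Ce^{-2T}$.
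\item The total conductance at $i$ is at most $Ce^T$. The effective resistance $\zeta_i-\zeta_j$ is therefore at least $ce^{-T}$.
\item Neither $z$ nor any of its neighbours lies in $\Gamma$, so $c_{zi}\ge c\sum_yc_{zy}$. Since $\zeta$ is harmonic at $z$ and minimal at $j$, it follows that $\zeta_z-\zeta_j\ge c(\zeta_i-\zeta_j)$.
\end{itemize}

Altogether, $\zeta_z\ge ce^{-T}-Ce^{-2T}$ on $B(u_0)$. We fix $T=T(d,S,M)$ large enough that this lower bound is positive.

\textbf{Step 3: conclusion.} By Step 2 and \eqref{eq:keybound}, we have $\sup_{B(u_0)}|v_z|\le C[v_j]$. Since $\|u_0\|\le C$, Lemma \ref{lem:norm}$(i)$ transfers this bound from $B(u_0)$ to $B(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For an edge $e=\{i,z\}$, we have $|\theta_e|=c_{iz}|v_z|$, so $[\theta_e]$ is comparable to $[v_z]$. Consider two distinct edges at $i$. If at least one of them is in a $\Z^d$-direction, their other endpoints are at distance $2$, and Lemma \ref{lem:bridge} applies. Otherwise, we compare each of them with an edge in a $\Z^d$-direction. In all cases, $[\theta_e]\le C[\theta_f]$.

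By Proposition \ref{prop:deriv}$(iii)$ and \eqref{eq:we}, the functions $\omega_e$, $\omega_f$ and $\omega_e/(2w_e)$ satisfy the hypothesis of Lemma \ref{lem:norm}$(ii)$ with $A=C$. Therefore
\[
\int\theta_e^2\omega_e\,d\mu\le C\int\theta_f^2\omega_f\,d\mu,\qquad\int\theta_e^2\frac{\omega_e}{2w_e}\,d\mu\ge c\int\theta_e^2\omega_e\,d\mu.
\]
Multiply by the normalising constant $\E[\sqrt{\psi_o\psi_\delta}\mid\beta_U]$ of $\mu$, and average over $\beta_U$. Both claims now follow from Proposition \ref{prop:deriv}$(iii)$.
\end{proof}

\section{Strict inequalities for the VRJP}\label{s:vrjp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m>r$ and $n=m+3$. Every vertex of $\Lambda_m$ is within distance $dr$ of $\Lambda_{m-r}$. It is thus joined to an endpoint of an edge of $E_0\cap E_m$ by a path in $\Lambda_m$ of length at most $(d+1)r$. We apply Proposition \ref{prop:local} along these paths, with $2M$ in place of $M$. Each edge of $E_0$ is used a bounded number of times, so for all weights in $[\frac1{2M},2M]$,
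\begin{equation}\label{eq:AG}
\sum_{e\in E_m}\partial_e\Phi_n\le C_0\sum_{f\in E_0\cap E_m}\partial_f\Phi_n,
\end{equation}
where $C_0=C_0(d,S,M,r)$.

Set $c=\min\{C_0^{-1},\frac1{2M}\}$, and for $s\in[0,t]$ let
\[
W^s=W+s(\one_{E_0}-c)\one_{E_m}.
\]
These weights lie in $[\frac1{2M},2M]$, so $s\mapsto\Phi_n(W^s)$ is non-decreasing by \eqref{eq:AG}. Using the monotonicity in \eqref{eq:crit} twice, we find that
\[
\Phi_\infty(W)\le\Phi_n(W)\le\Phi_n(W^t)\le\Phi_m(W^t)=\Phi_m(W+t\one_{E_0}-ct).
\]
The result follows on letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vrjp}]
$(i)$ Write $\lambda_c=\lambda_c(W)$ and $t=\min\{1,\lambda_c\varepsilon\}$. Theorem \ref{thm:main} applies to $\lambda W$ with the same constant $c$ for all $\lambda\in(\lambda_c,2\lambda_c]$. Moreover,
\[
\lambda W+t\one_{E_0}-ct\le\lambda W'-ct\le(\lambda-ct/M)W',
\]
where $E_0$ is the given dense set. Letting $\lambda\downarrow\lambda_c$ gives $\lambda_c(W')\le\lambda_c-ct/M$.

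$(ii)$ Write $w'=w_c(\Z^d\times S')$, and let $E_0$ be the set of edges not in $\Z^d\times S'$. This set is non-empty and periodic, so it is $r$-dense for some $r$. For $w\in(w',2w']$, give weight $w/2$ to the edges of $E_0$ and weight $w$ to the others. This VRJP is transient by Remark \ref{rem:sub}. Apply Theorem \ref{thm:main} with $t=\min\{1,w'/2\}$. The resulting weights are all at most $w-ct$, where $c$ does not depend on $w$. Hence $w_c(\Z^d\times S)\le w'-ct$.

$(iii)$ By Remark \ref{rem:sub} and $(ii)$, $w_c(\Z^{d+1})\le w_c(\Z^d\times\{0,1\})<w_c(\Z^d)$.
\end{proof}

\section{Strict inequalities for the LERRW}\label{s:errw}

Throughout this section we write $a_c=a_c(G)$, and $W$ denotes a family of independent $\Gamma(a)$ weights.

\subsection{Proof of Theorem \ref{thm:compare}}
We first use concavity to replace the Gamma weights by weights taking only two values. We then use the second inequality of Proposition \ref{prop:local} to trade their variance for a smaller mean.

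\begin{proof}[Proof of Theorem \ref{thm:compare}]
Take $a\in[a_c,2a_c]$. Let $\xi_e=\pm1$ according to whether $W_e$ is above or below its median. Then $\bE[W_e\mid\xi_e]=a+\sigma(a)\xi_e$, where $\sigma(a)\in(0,a)$ is continuous in $a$. Fix $\sigma\in(0,a_c/4]$ such that $\sigma\le\sigma(a)$ on $[a_c,2a_c]$. Proposition \ref{prop:deriv}$(i)$ and Jensen's inequality, applied one edge at a time, give
\begin{equation}\label{eq:jensen}
\bE[\Phi_n(W)]\le\bE[\Phi_n(a+\sigma(a)\xi)]\le\bE[\Phi_n(a+\sigma\xi)].
\end{equation}

Let $c$ be the constant of Proposition \ref{prop:local} for weights in $[a_c/2,3a_c]$, and set
\[
\kappa=\min\Big\{\frac{a_c}4,\frac\sigma2\tanh(c\sigma)\Big\}.
\]
Take $n=m+3$. For $s\in[0,1]$, define weights in $[a_c/2,3a_c]$ by
\[
W^s_e=\begin{cases}a-\kappa(1-s)+\sigma\sqrt s\,\xi_e,&e\in E_m,\\ a+\sigma\xi_e,&e\notin E_m.\end{cases}
\]
For $s>0$ we have
\[
\frac d{ds}\bE[\Phi_n(W^s)]=\sum_{e\in E_m}\bE\Big[\Big(\kappa+\frac{\sigma\xi_e}{2\sqrt s}\Big)\partial_e\Phi_n(W^s)\Big].
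\]

Fix $e\in E_m$ and condition on the other signs. Let $D_\pm$ be the value of $\partial_e\Phi_n(W^s)$ when $\xi_e=\pm1$. Integrating the inequality $\partial_e^2\Phi_n\le-c\,\partial_e\Phi_n$ gives $D_+\le e^{-2c\sigma\sqrt s}D_-$. Hence
\[
D_--D_+\ge\tanh(c\sigma\sqrt s)(D_-+D_+)\ge\sqrt s\,\tanh(c\sigma)(D_-+D_+).
\]
The conditional expectation of the term indexed by $e$ is therefore
\[
\frac\kappa2(D_-+D_+)-\frac\sigma{4\sqrt s}(D_--D_+)\le0.
\]

Together with \eqref{eq:jensen} and \eqref{eq:crit}, this shows that
\[
\bE[\Phi_n(W)]\le\bE[\Phi_n(W^1)]\le\bE[\Phi_n(W^0)]\le\Phi_m(a-\kappa).
\]
If $a>a_c$, the left-hand side has a positive limit, so the VRJP with constant weights $a-\kappa$ is transient. As $\kappa$ does not depend on $a$, we conclude that $w_c(G)\le a_c-\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:errw}}
The second layer provides every edge of $G$ with a detour. We will show that a detour is worth a fixed increase in $a$, in the sense of the following consequence of Proposition \ref{prop:deriv}.

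\begin{lemma}\label{lem:laplace}
Let $(X_e)$ and $(X'_e)$ be two families of independent positive weights such that $\bE[e^{-zX_e}]\le\bE[e^{-zX'_e}]$ for all $e$ and all $z\ge0$. Then $\bE[\Phi_n(X)]\ge\bE[\Phi_n(X')]$.
\end{lemma}
\begin{proof}
Replace the weights one at a time, conditioning on the others and using Proposition \ref{prop:deriv}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:errw}]
Let $k$ be the maximal degree of $G$, set $b=a_c/(2k)$, and take $a\ge a_c/2$.

\textbf{Step 1: separating the detours.} Construct a graph $G_n^*$ from $G_n$ as follows. For each edge $e=\{x,y\}\in E_n$, add two new vertices $x_e,y_e$ and a path $x,x_e,y_e,y$, where an endpoint outside $\Lambda_n$ is read as $\delta$. Give all the new edges independent $\Gamma(b)$ weights, independent of $W$.

For each $x\in\Lambda_n$, now identify all the vertices $x_e$ to a single vertex $(x,1)$. For $x\notin\Lambda_n$, identify them with $\delta$. The result is the wired box in $G\times\{0,1\}$, with independent Gamma weights. The weights in the bottom layer have shape $a$, and all the others have shape at most $kb\le a$. By Proposition \ref{prop:deriv}$(i)$ and $(ii)$,
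\begin{equation}\label{eq:split}
\bE\big[\Phi_n^{G\times\{0,1\}}\big]\ge\bE\big[\Phi^{G_n^*}\big],
\end{equation}
where all weights on the left have law $\Gamma(a)$.

\textbf{Step 2: eliminating the detours.} Apply Lemma \ref{lem:restrict} to $G_n^*$, with $U$ the set of new vertices. The density of $\beta_U$ factorises over the detours. Consider a detour with weights $w_1,w_2,w_3$ in order, and potentials $\beta,\beta'$ at its two inner vertices. Its effect is to add
\[
Y_e=\frac{w_1w_2w_3}{4\beta\beta'-w_2^2}>0
\]
to $W_e$. The variables $Y_e$ are independent of each other and of $W$, and have the law of a variable $Y$ that depends only on $b$. Hence
\begin{equation}\label{eq:elim}
\bE\big[\Phi^{G_n^*}\big]=\bE[\Phi_n(W+Y)].
\end{equation}

\textbf{Step 3: comparing Laplace transforms.} Lemma \ref{lem:restrict}$(i)$, applied to a single vertex $x$, gives $\E[2\beta_x]=1+\sum_yW_{xy}$. Thus $\beta$ and $\beta'$ have finite mean, also after averaging over the weights. Each $w_l^{-1}$ has a finite moment of order $b/2$. Since $Y^{-1}\le4\beta\beta'/(w_1w_2w_3)$, H\"older's inequality gives $\bE[Y^{-\gamma}]<\infty$ for some $\gamma>0$. It follows that $\bE[e^{-zY}]=O(z^{-\gamma})$ as $z\to\infty$.

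The function
\[
z\longmapsto\frac{-\log\bE[e^{-zY}]}{\log(1+z)}
\]
is therefore continuous and positive on $(0,\infty)$, has limit $\bE[Y]\in(0,\infty]$ at $0$, and has lower limit at least $\gamma$ at infinity. Its infimum $\varepsilon$ is positive and depends only on $b$. Thus
\[
\bE\big[e^{-z(W_e+Y_e)}\big]\le(1+z)^{-(a+\varepsilon)},\qquad z\ge0,
\]
and the right-hand side is the Laplace transform of $\Gamma(a+\varepsilon)$.

By \eqref{eq:split}, \eqref{eq:elim} and Lemma \ref{lem:laplace}, the LERRW on $G\times\{0,1\}$ with initial weight $a\ge a_c/2$ is transient whenever $a+\varepsilon>a_c$. Hence
\[
a_c(G\times\{0,1\})\le\max\{a_c/2,\,a_c-\varepsilon\}<a_c.
\]
The statement about $\Z^{d+1}$ follows from Remark \ref{rem:sub}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Claim \ref{cl:kernel}]
Set $x=2\sinh(s/2)$ and $y=2\cosh(s/2)$, so that $\cosh s-1=x^2/2=y^2/2-2$. Let $\phi$ be the standard normal density, and let $\tau(z)=\int_z^\infty\phi$. Changing variables gives
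\[
\int_s^\infty\cosh(t/2)k_w(t)\,dt=\tau(x\sqrt w),\qquad\int_s^\infty\sinh(t/2)k_w(t)\,dt=e^{2w}\tau(y\sqrt w).
\]
Letting $s\to-\infty$ proves the first assertion. For the second, define
\[
J_w(s)=2\int_s^\infty\sinh\Big(\frac{t-s}2\Big)k_w(t)\,dt=ye^{2w}\tau(y\sqrt w)-x\tau(x\sqrt w).
\]
The first expression shows that $\partial_s^2J_w-\frac14J_w=k_w$. It is therefore enough to check that $m_w=-\partial_wJ_w$.

Put $z=y\sqrt w$. Using $e^{2w}\phi(z)=\phi(x\sqrt w)$ and $y^2-x^2=4$, we find that
\[
-\partial_wJ_w=\frac{2e^{2w}}{\sqrt w}\big(\phi(z)-z\tau(z)\big)=\frac{2e^{2w}}{\sqrt w}\int_1^\infty\phi(zt)\,\frac{dt}{t^2},
\]
where the last step is an integration by parts. Since $z^2/2=w(1+\cosh s)$, this equals $m_w(s)$.
\end{proof}

\end{document}
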